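\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\jn}{\mathbin{\mathring{\vee}}}

\begin{document}

\title{Cohomology ring of manifold arrangements by a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, L\"u and Wu that their generalized Orlik--Solomon algebra computes the cohomology ring of the complement of a manifold arrangement, over any commutative ring with unit. Their model maps onto a cochain algebra of the complement, and we contract the kernel by one explicit homotopy. It is multiplication by $\sum_a e_a\otimes\chi_a$, where the $e_a$ are the Orlik--Solomon generators and $\chi_a$ is the characteristic function of the set of points nearest to the $a$-th submanifold. The proof needs no spectral sequence, sheaf cohomology or induction over strata. It also gives the relative form of the theorem, and it applies to closed subsets of any metric space.
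\end{abstract}

\maketitle

\section{Introduction}

The Orlik--Solomon algebra $A^*(L)$ of a geometric lattice $L$ comes from \cite{OS}, where it is identified with the cohomology ring of the complement of a complex hyperplane arrangement with intersection lattice $L$. Dupont \cite{Dupont} made it part of a model for hypersurface arrangements. Chen, L\"u and Wu \cite{CLW} then treated smooth submanifolds of any codimension, with arbitrary coefficients.

\vskip .2cm

Let $\cA$ be a manifold arrangement in $M$ whose members are closed subsets, with a locally geometric quasi-intersection poset $\fL$. Each $p\in\fL$ labels a closed subset $M_p$ and a stratum $S_p=M_p-\bigcup_{q>p}M_q$, and the complement is $\cM(\cA)=S_\bz$. The model of \cite{CLW} is a double complex $A^*(\cA)=A^*(\fL,\hat{\mathcal C}(\cA))$ with a product. It combines the algebras $A^*([\bz,p])$ with singular cochains supported on the sets $M_p$; all definitions are given below. The purpose of this paper is to give a simpler proof of the main theorem of \cite{CLW}.

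\begin{thm}[{Chen--L\"u--Wu \cite[Theorems 1.1 and 5.4]{CLW}}]\label{main}
Over any commutative ring with unit, $\Tot(A^*(\cA))$ is a differential graded algebra, and there is an isomorphism of graded algebras
$$H^*(\Tot(A^*(\cA)))\cong H^*(\cM(\cA)).$$
More generally, let $p\in\fL$ and let $N(S_p)$ be a tubular neighborhood of $S_p$ in $M-\bigcup_{q>p}M_q$. Then, as graded algebras,
$$H^*(\Tot(A^*([p,\infty),\hat{\mathcal C}(\cA))))\cong H^*(N(S_p),N(S_p)-S_p).$$
\end{thm}

The algebra $A^*(L)$ carries a derivation $\partial$ with $\partial e_a=1$ for each atom $a$, so multiplication by $e_a$ contracts it. We make this argument global in two steps.
\begin{itemize}
\item[(A)] An element of the model is determined by its germs, and the germs at one point lie in an ordinary tensor product of two differential graded algebras. Every algebraic identity can therefore be checked in such a tensor product.
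\item[(B)] Assign each point of $M$ to a nearest $M_a$, where $a$ runs over the atoms, and let $\chi_a$ be the characteristic functions of the resulting pieces. They are singular $0$-cochains. Multiplication by $\sum_ae_a\otimes\chi_a$ is defined on the kernel of restriction to $\cM(\cA)$, and contracts it with respect to $\partial$ because $\sum_a\chi_a=1$.
\end{itemize}
Besides the standard decomposition of $A^*(L)$, which is needed to define the model, we quote only the theorem on small simplices and its consequence, excision. The multiplicative spectral sequence of \cite{CLW} and the model for chromatic configuration spaces follow as corollaries. The Hodge-theoretic results of \cite{CLW} are separate theorems and are not treated here.

\vskip .2cm

\noindent\textbf{Comparison with known proofs.}
\begin{itemize}
\item The model and the restriction map are those of \cite{CLW}. The proof there filters the cochains by strata, uses tubular neighborhoods to split the $E_1$-page into sky-scraper presheaves, and finishes with two nested spectral sequence arguments. The Leibniz rule is a separate computation. Here (B) replaces the former and (A) the latter.
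\item Tosteson \cite{Tosteson} obtained the additive statement earlier for closed subsets indexed by a lattice, using derived tensor products of sheaves over a poset. Petersen \cite{Petersen} has a counterpart with compact supports.
\item The closest later work is that of Zakharov \cite[\S4.1]{Zakharov}. For the inclusion $j$ of the complement of an arrangement of closed subspaces, he builds a multiplicative Mayer--Vietoris resolution of $Rj_*j^*\mathcal F$ from an Orlik--Solomon algebra and the Godement resolution. To reach Theorem \ref{main} in this way one needs flabby sheaves and sections with support, and then the facts that sheafified singular cochains are flabby and have the cochains of \cite{CLW} as sections. We need none of this, since the homotopy is a formula on the given complex. That smoothness plays no role is already visible in \cite{Tosteson,Zakharov}.
\item The ingredients of (B) are classical. The contraction by $e_a$ is in \cite[\S3.1]{OT}. Contractions are averaged by a partition of unity in the usual proof that the \v Cech--de Rham rows are exact \cite[\S8]{BT}. Discontinuous partitions of unity for singular cochains appear in \cite[Chapter 5]{Warner}, and nearest-point sets are an old tool of metric topology \cite{Kuratowski}. Step (A) is close in spirit to Bibby and Ramsey's description of the Orlik--Solomon algebra of a locally geometric poset by its local algebras \cite{BR}. Our contribution is the homotopy (B), which we have not seen elsewhere.
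\end{itemize}

Section 2 collects the definitions, and Section 3 gives the partition of unity. Sections 4 and 5 carry out (A) and (B). Section 6 records the two corollaries.

\vskip .2cm

Coefficients lie in a fixed commutative ring $R$ with unit. By a DGA we mean an associative differential graded $R$-algebra, not necessarily unital, with differential of degree $+1$.

\section{Preliminaries}

\subsection{Locally geometric posets and Orlik--Solomon algebras}
A finite lattice is \emph{geometric} if it is ranked, its rank satisfies $r(p\vee q)+r(p\wedge q)\le r(p)+r(q)$, and each element is a join of atoms. Intervals of geometric lattices are geometric. A finite poset $\fL$ with least element $\bz$ is \emph{locally geometric} if each $[\bz,p]$ is a geometric lattice. We write $r(p)$ for the rank of $[\bz,p]$, and $p\jn q$ for the set, possibly empty, of minimal upper bounds of $p$ and $q$.

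\vskip .2cm

For a geometric lattice $L$, take the exterior algebra on generators $e_a$ of degree $-1$, one for each atom, with the graded derivation $\partial$ given by $\partial e_a=1$. Its quotient by the ideal generated by the elements $\partial(e_{a_1}\cdots e_{a_k})$ with $r(a_1\vee\dots\vee a_k)<k$ is the DGA $A^*(L)$. Let $A_p$ be the span of the monomials $e_{a_1}\cdots e_{a_k}$ with $a_1\vee\dots\vee a_k=p$. We use the following standard facts; see \cite[\S2]{OS}, \cite[\S3.1]{OT} and \cite[\S7.10]{Bjorner}.
\begin{enumerate}
\item $A^*(L)=\bigoplus_{p\in L}A_p$, each $A_p$ is free and lies in degree $-r(p)$, and $A_\bz=R$.
\item $A_pA_q\subset A_{p\vee q}$, and $\partial A_p$ lies in the sum of the $A_q$ with $q$ covered by $p$.
\item The map $e_a\mapsto e_a$ identifies $A^*([\bz,p])$ with the sub-DGA $\bigoplus_{q\le p}A_q$.
\end{enumerate}
By (3), the module $A_p$ makes sense for $p$ in a locally geometric poset: it can be computed in any interval $[\bz,s]$ containing $p$.

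\subsection{Arrangements}
\begin{defn}\label{arr}
Let $\fL$ be a locally geometric poset and $(M,d)$ a metric space. An \emph{$\fL$-arrangement} in $M$ is a family of nonempty closed subsets $(M_p)_{p\in\fL}$ such that
\begin{equation}\label{int}
M_p\cap M_q=\bigsqcup_{s\in p\jn q}M_s\qquad\text{for all }p,q\in\fL.
\end{equation}
\end{defn}

In \cite{CLW}, $M$ is a smooth manifold, hence metrizable, and $\cA$ is a finite family of submanifolds which are closed in $M$ and locally look like a subspace arrangement. A quasi-intersection poset consists of sets $M_p$, each a nonempty union of components of an intersection of members of $\cA$. They are ordered by reverse inclusion, and are required to satisfy $M_\bz=M$ and \eqref{int}. So the data of Theorem \ref{main} form an $\fL$-arrangement.

We do not require $M_\bz=M$. As a result, $(M_q)_{q\ge p}$ is an arrangement over the locally geometric poset $[p,\infty)=\{q\in\fL\mid q\ge p\}$, and the two parts of Theorem \ref{main} can be proved together.

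\vskip .2cm

For $m\in M_\bz$ put
$$L_m=\{p\in\fL\mid m\in M_p\}.$$
By \eqref{int}, $p\le q$ implies $M_q\subset M_p$, and any two elements of $L_m$ have an upper bound in $L_m$. Hence $L_m$ is an interval $[\bz,t]$, and so a geometric lattice. The join of $p,q$ in $L_m$ is the unique $s\in p\jn q$ with $m\in M_s$.

\subsection{Cochains and their germs}
Let $(C^*(X),\delta)$ be the singular cochain algebra of a space $X$, with cup product written as juxtaposition. The cochains that restrict to zero on some neighborhood of a point $m$ form a differential ideal. Denote the quotient DGA by $C^*_m$ and the image of $c$, its \emph{germ}, by $c_m$. The algebra $C^*_m$ does not change if $X$ is replaced by an open neighborhood of $m$. Put $\supp c=\{m\mid c_m\neq0\}$. Then
$$\supp\delta c\subset\supp c,\qquad \supp(cc')\subset\supp c\cap\supp c'.$$
Let $\hat C^*(X)$ be the quotient of $C^*(X)$ by the cochains with empty support. Thus an element of $\hat C^*(X)$ is determined by its germs. For closed $F\subset X$ put
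$$\hat C^*_F(X)=\{c\in\hat C^*(X)\mid\supp c\subset F\}=\ker\bigl(\hat C^*(X)\to\hat C^*(X-F)\bigr).$$
This is the complex written $\hat C^*(X,X-F)$ in \cite{CLW}. The next lemma is standard.

\begin{lem}\label{small}
The natural map $C^*(X,X-F)\to\hat C^*_F(X)$ is a quasi-isomorphism of DGAs.
\end{lem}
\begin{proof}
The theorem on small simplices \cite[Proposition 2.21]{Hatcher} says that, for an open cover of $X$, the simplices lying in some member of the cover span a subcomplex whose inclusion in the singular chain complex is a homotopy equivalence. So the cochains vanishing on these simplices form an acyclic complex. The kernel of $C^*(X)\to\hat C^*(X)$ is the union of these complexes over all open covers, and is therefore acyclic. The same holds for $X-F$. Restriction to $X-F$ is onto for both $C^*$ and $\hat C^*$, by extension by zero, so the five lemma applies.
\end{proof}

\section{A partition of unity for closed subsets}

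Any function $M\to R$, continuous or not, is a singular $0$-cochain.

\begin{lem}\label{pu}
Let $F_1,\dots,F_k$, $k\geq1$, be nonempty closed subsets of a metric space $M$, with union $F$. There are $\chi_1,\dots,\chi_k\in\hat C^0(M)$ such that
$$\sum_i\chi_i=1\qquad\text{and}\qquad F\cap\supp\chi_i\subset F_i.$$
\end{lem}
\begin{proof}
Put $\chi_i(m)=1$ if $i$ is the least index with $d(m,F_i)=d(m,F)$, and $\chi_i(m)=0$ otherwise. These functions sum to $1$. The function $\chi_i$ vanishes on the open set $\{m\mid d(m,F_i)>d(m,F)\}$, which contains $F-F_i$ because $F_i$ is closed.
\end{proof}

In particular, each $c\in\hat C^*_F(M)$ is the sum of the elements $\chi_ic\in\hat C^*_{F_i}(M)$. If the $F_i$ are disjoint, such a decomposition is unique, since its $i$-th term must have germ $c_m$ at $m\in F_i$ and germ zero elsewhere. For an $\fL$-arrangement we thus get from \eqref{int}
\begin{equation}\label{split}
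\hat C^*_{M_p\cap M_q}(M)=\bigoplus_{s\in p\jn q}\hat C^*_{M_s}(M),
\end{equation}
both sides being zero if $p\jn q$ is empty. Denote the projections by $j_s$.

\section{The model and its product structure}

\subsection{The model}
Fix an $\fL$-arrangement in $M$ and put
$$T=\bigoplus_{p\in\fL}T_p,\qquad T_p=A_p\otimes\hat C^*_{M_p}(M),$$
graded by total degree. We say that the elements of $T_p$ have \emph{rank} $r(p)$. For $x\in A_p$, $y\in A_q$ and $b\in\hat C^*_{M_p\cap M_q}(M)$, write
$$[x,y;b]=\sum_{s\in p\jn q}(x\cdot_sy)\otimes j_sb\ \in T,$$
where $x\cdot_sy\in A_s$ is the product in $A^*([\bz,s])$.

\begin{defn}[\cite{CLW}]\label{model}
For homogeneous $x\otimes c\in T_p$ and $y\otimes c'\in T_q$, set
\begin{gather*}
\partial(x\otimes c)=\sum_{t<p}(\partial x)_t\otimes c,\qquad
\delta(x\otimes c)=(-1)^{r(p)}x\otimes\delta c,\\
(x\otimes c)(y\otimes c')=(-1)^{r(q)\deg c}\,[x,y;cc'].
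\end{gather*}
Here $(\partial x)_t$ is the component of $\partial x$ in $A_t$, and $(\partial x)_t\otimes c$ is read in $T_t$. With this product and $D=\partial+\delta$, the module $T$ is $\Tot(A^*(\fL,\hat{\mathcal C}(\cA)))$.
\end{defn}

\subsection{Germs of the model}
For $m\in M_\bz$ let
$$B_m=A^*(L_m)\otimes C^*_m$$
be the tensor product of DGAs, with the usual Koszul signs. Its differential is the sum of two anticommuting derivations $\partial$ and $\delta$, which come from the two factors. Define a linear map $T\to B_m$, $z\mapsto z_m$, on $T_p$ by
$$(x\otimes c)_m=\begin{cases}x\otimes c_m&\text{if }m\in M_p,\\ 0&\text{otherwise.}\end{cases}$$
Then, for $x,y,b$ as above,
\begin{equation}\label{bracket}
[x,y;b]_m=\begin{cases}xy\otimes b_m&\text{if }m\in M_p\cap M_q,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, in the second case $m$ lies in no $M_s$ with $s\in p\jn q$. In the first case it lies in exactly one. This $s$ is the join of $p$ and $q$ in $L_m$, so $x\cdot_sy$ is the product $xy$ in $A^*(L_m)$, and $(j_sb)_m=b_m$.

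\begin{lem}\label{germ}
An element $z\in T$ is determined by its germs $z_m$, $m\in M_\bz$. Each map $z\mapsto z_m$ commutes with $\partial$, $\delta$ and products. Consequently $(T,\partial,\delta)$ is a double complex and $(T,D)$ is a DGA.
\end{lem}
\begin{proof}
Write $z=\sum_ix_i\otimes c_i$, where the $x_i$ run through bases of the modules $A_p$. Suppose that all $z_m$ vanish. If $x_i\in A_p$, then $(c_i)_m=0$ for all $m\in M_p$. As $\supp c_i\subset M_p$, we get $c_i=0$. This proves the first claim.

Let $z=x\otimes c\in T_p$. If $m\in M_p$, then $\partial$ and $\delta$ are given by the same formulas in $T$ and in $B_m$. If $m\notin M_p$, then $c_m=0$, so $z_m$, $(\partial z)_m$ and $(\delta z)_m$ all vanish. Products are preserved by \eqref{bracket}. Finally, associativity, the Leibniz rules and $\partial^2=\delta^2=\partial\delta+\delta\partial=0$ hold in every $B_m$, hence in $T$.
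\end{proof}

\section{Proof of the main theorem}

Keep the $\fL$-arrangement of Section 4, let $a$ range over the atoms of $\fL$, and put
$$Z=\bigcup_aM_a=\bigcup_{p>\bz}M_p,\qquad U=M-Z,\qquad S=M_\bz-Z.$$
Then $U$ is open in $M$ and $S$ is closed in $U$. Let $\rho:T\to\hat C^*_S(U)$ be restriction to $U$ on $T_\bz=\hat C^*_{M_\bz}(M)$, and zero on $T_p$ for $p>\bz$.

\begin{thm}\label{general}
For any $\fL$-arrangement in a metric space, $\rho$ is a surjective quasi-isomorphism of DGAs. Hence $H^*(T)\cong H^*(U,U-S)$ as graded algebras.
\end{thm}
\begin{proof}
If $\fL=\{\bz\}$ then $\rho$ is the identity, so assume that $\fL$ has atoms.

For $m\in S$ we have $B_m=C^*_m$ and $\rho(z)_m=z_m$. Elements of $\hat C^*_S(U)$ are determined by their germs on $S$, so $\rho$ is a map of DGAs by Lemma \ref{germ}. It is onto, because the extension by zero of a cochain on $U$ with support in $S$ has support in $S\cup Z=M_\bz$. It remains to show that its kernel
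$$K=\{z\in T\mid z_m=0\text{ for all }m\in S\}=\bigoplus_{p\in\fL}A_p\otimes\hat C^*_{Z\cap M_p}(M)$$
is acyclic. Note that $K$ is stable under $\partial$ and $\delta$, and that its elements are determined by their germs on $Z$.

Apply Lemma \ref{pu} to the sets $M_a$ to get cochains $\chi_a$. If $c$ has support in $Z\cap M_p$, then $\chi_ac$ has support in $M_a\cap M_p$. So we may define $h:K\to K$ by
$$h(x\otimes c)=\sum_a\,[e_a,x;\chi_ac].$$
It raises the rank by one. For $m\in Z$, formula \eqref{bracket} gives
$$(hz)_m=\eta_mz_m,\qquad\text{where }\ \eta_m=\sum_{a\in L_m}e_a\otimes(\chi_a)_m\in B_m.$$
Since $m\in Z$, we have $(\chi_a)_m=0$ for $a\notin L_m$, and hence $\partial\eta_m=\sum_a1\otimes(\chi_a)_m=1$. As $\eta_m$ has degree $-1$, the Leibniz rule gives $\partial(\eta_mz_m)+\eta_m\partial z_m=z_m$. Therefore
\begin{equation}\label{homotopy}
\partial h+h\partial=\mathrm{id}_K.
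\end{equation}
It follows that $Dh+hD=\mathrm{id}_K+(\delta h+h\delta)$. The operator $\delta h+h\delta$ raises the rank by one, so it is nilpotent. Thus $Dh+hD$ is an automorphism of the complex $(K,D)$ which induces zero in cohomology, and $H^*(K)=0$.

The last assertion now follows from Lemma \ref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The model is a DGA by Lemma \ref{germ}. Since $M_\bz=M$, we have $U=S=\cM(\cA)$, and $\rho$ sends the unit $1\otimes1$ to $1$. Theorem \ref{general} gives the first isomorphism.

For the second, apply Theorem \ref{general} to the $[p,\infty)$-arrangement $(M_q)_{q\ge p}$. Its model is $\Tot(A^*([p,\infty),\hat{\mathcal C}(\cA)))$, and now $U=M-\bigcup_{q>p}M_q$ and $S=S_p$. By excision, restriction $H^*(U,U-S_p)\to H^*(N,N-S_p)$ is an isomorphism of algebras for every neighborhood $N$ of $S_p$ in $U$, and in particular for $N=N(S_p)$.
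\end{proof}

\begin{rem}
The inverse of $H^*(\rho)$ is explicit. Extend a cocycle $u\in\hat C^*_S(U)$ to $z_0\in T_\bz$. Then $\delta z_0\in K$, and we may put $z_{k+1}=-h\delta z_k$ for $k\ge0$. From $\partial z_0=0$ and \eqref{homotopy} we get successively $\partial\delta z_k=0$ and $\partial z_{k+1}=-\delta z_k$. Hence the finite sum $\sum_{k\ge0}(-h\delta)^kz_0$ is a cocycle of $T$ that lifts $u$. This is an analogue of the collating formula of \cite[\S9]{BT}.
\end{rem}

\section{Applications}

\subsection{The multiplicative spectral sequence}
For manifold arrangements, the following is \cite[Corollaries 1.2 and 5.5]{CLW}.

\begin{cor}\label{ss}
For any $\fL$-arrangement in a metric space, there is a spectral sequence of algebras with
$$E_1^{-i,j}=\bigoplus_{r(p)=i}A_p\otimes H^j(M,M-M_p),\qquad d_1=\partial,$$
converging to $H^*(U,U-S)$ as an algebra. If $M_\bz=M$, the abutment is $H^*(M-Z)$.
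\end{cor}
\begin{proof}
The subcomplexes $\bigoplus_{r(p)\le i}T_p$ form a finite multiplicative filtration of $T$. Its spectral sequence converges to $H^*(T)$ as an algebra \cite[Theorem 2.14]{McCleary}, and has $d_0=\delta$. Since the $A_p$ are free, Lemma \ref{small} gives the stated $E_1$-page. Now apply Theorem \ref{general}.
\end{proof}

\subsection{Chromatic configuration spaces}
Let $G$ be a simple graph on $\{1,\dots,n\}$ and $X$ a nonempty metrizable space. The space $F(X,G)\subset X^n$ consists of the tuples with $x_i\ne x_j$ for every edge $ij$. The partitions of the vertex set whose blocks induce connected subgraphs form a geometric lattice $L_G$, the bond lattice. For $p\in L_G$, let $\Delta_p\subset X^n$ be the set of tuples that are constant on each block of $p$.

\begin{cor}
The DGA $\bigoplus_{p\in L_G}A_p\otimes\hat C^*_{\Delta_p}(X^n)$ computes the singular cohomology ring of $F(X,G)$.
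\end{cor}
\begin{proof}
The sets $\Delta_p$ are nonempty and closed, and $\Delta_p\cap\Delta_q=\Delta_{p\vee q}$. So they form an $L_G$-arrangement with $U=S=F(X,G)$, and Theorem \ref{general} applies.
\end{proof}

For a smooth manifold $X$ this is the model of \cite[\S6]{CLW}. Here $X$ need not be locally contractible.

\end{document}
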